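# Iterated integrals over quadratic letters: uniform evaluation in quasi-linear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an evaluation method for iterated integrals over linear and real quadratic letters whose cost is bounded uniformly in all letters and arguments, including coalescing poles. For $n$ poles the path splits into at most $70(n+1)$ pieces. Each piece contributes series in variables of modulus at most $1/2$, with an explicit error bound and without factoring any quadratic form. At weight $w$ and for $L$-bit input, $P$ binary digits can be computed in $2^{O(w)}(P+L)\log^3(P+L)$ bit operations. At fixed weight this is optimal up to the logarithms. The result includes all multiple polylogarithms.

## 1 Introduction

Analytic results for Feynman integrals are commonly written in terms of harmonic polylogarithms [2], their cyclotomic extensions [3] and multiple polylogarithms [4]. In multi-scale problems the letters depend on masses, widths and virtualities. They are then long numbers, and their poles may lie arbitrarily close to each other and to the path.

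Ablinger, Blümlein and Schneider [1] developed a real calculus for such integrals by admitting irreducible quadratic denominators. We use the union of their alphabet and the Kummer–Poincaré alphabet,

$$
\mathfrak A=\Big\{\frac1{x-a}\ \Big|\ a\in\mathbb C\Big\}\cup\Big\{\frac1{x^2+bx+c},\ \frac{x}{x^2+bx+c}\ \Big|\ b,c\in\mathbb R,\ b^2<4c\Big\},
\tag{1.1}
$$

with the integrals

$$
\mathrm H_{f_1\dots f_w}(z)=\int_0^z dx\,f_1(x)\,\mathrm H_{f_2\dots f_w}(x),\qquad \mathrm H_\emptyset=1,\quad f_i\in\mathfrak A .
\tag{1.2}
$$

In [1] these are continued and evaluated by shifting the argument until the Taylor series converge. No rate of convergence or cost bound is given. The algorithm of [5] for linear letters, used in [6], relies on transformations of nested sums. The recent package [7] integrates the differential equations numerically.

The strongest complexity bounds come from the theory of holonomic functions. For a *fixed* equation with algebraic coefficients, binary splitting and the bit-burst method give $P$ digits in $O(P\log^3P)$ bit operations [8–10]; see [11] for a recent account and [12] for uniformity in the argument. The method also applies to systems in several variables at a fixed distance from their singular locus. For non-algebraic coefficients the general bound is $P^{3/2+o(1)}$, cf. [13]. These bounds are not uniform in the letters. With $L$-bit letters, one expansion by binary splitting costs about $PL$, and about $L$ expansions may be needed.

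We remove both dependences.

- Theorem 1 gives a representation with $O(n)$ pieces, a fixed geometric rate, and an operation count polynomial in the weight. It is real for real letters.
- Theorem 2 gives the bit complexity $2^{O(w)}B\log^3B$, where $B=P+L$, with no condition on the positions of the poles. Thus the bound known for one fixed function holds for the whole class of a given weight. To our knowledge this is new even for linear letters.
- Proposition 2 shows that re-expansion in discs cannot combine a bounded number of steps with a fixed rate, even if all Möbius transformations are allowed.

Several ingredients are known. Annuli around clusters of singularities give parameter-independent covers in [14], whereas covers by discs grow logarithmically [15]. Clusterings of linear size are familiar from [16]. We also use Goncharov's differential formula [4] and the bit-burst idea. The new parts are the estimates on annuli, and a bit-burst in the *letters* which remains stable on the singular locus of the differential system.

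Section 2 describes the operations and proves the bounds. Section 3 applies them to Compton scattering and to a two-scale integral, and Section 4 concludes.

## 2 Operations for the uniform evaluation

Fix a word $f_1\dots f_w$ with $w\ge1$, and let $z>0$. Negative arguments are reached by $x\to-x$. Let $n\le w$ be the number of distinct poles, counting a point and its complex conjugate once.

Let $T(\beta,\alpha)$ be the unipotent upper triangular matrix, indexed by $0,\dots,w$, whose entry $(i,j)$ is the iterated integral of $f_{i+1}\dots f_j$ from $\alpha$ to $\beta$. It solves $\partial_\beta T=A(\beta)T$, where the only nonzero entries of $A$ are $A_{i-1,i}=f_i$. One has

$$
T(\gamma,\alpha)=T(\gamma,\beta)\,T(\beta,\alpha),\qquad \mathrm H_{f_1\dots f_w}(z)=T_{0w}(z,0).
\tag{2.1}
$$

An end point which is a pole is moved by $\varepsilon$ into the interval. The result is a polynomial in $\ln\varepsilon$ up to terms vanishing with $\varepsilon$, and we keep its constant term. This is the usual shuffle regularization, and it leaves convergent integrals unchanged.

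At a pole $s\in(0,z)$ we split the path and insert the factor

$$
\exp(\mathrm i\pi\sigma\operatorname{Res}_sA),\qquad \sigma\in\{1,-1,0\}.
\tag{2.2}
$$

The three values describe a path below the pole, a path above it, and the principal-value prescription of [1]. Each pole may have its own $\sigma$.

### Splitting the path

A *piece* is an interval $\{m+t\}$ or $\{m-t\}$, $r\le t\le R$, with $m$ real, $R>0$ and $0\le r\le R/2$, such that every pole $s$ is either

$$
\textit{inner:}\ \ |s-m|\le r/2\qquad\text{or}\qquad \textit{outer:}\ \ |s-m|\ge 2R .
\tag{2.3}
$$

For $r=0$ this is a radius of a disc or of a punctured disc. For $r>0$ it crosses an annulus, which may be arbitrarily wide and may enclose many poles.

**Lemma 1.** *The interval $[0,z]$ splits into $K\le70(n+1)$ pieces. They are found with $O(n^3)$ arithmetic operations, comparisons and extractions of binary exponents.*

*Proof.* Let the *nodes* be $0$, $z$ and the real parts of poles between them. Bisect each of the at most $n+1$ gaps between nodes. A half gap has the form $x=\xi\pm t$, $0\le t\le h$, with $\xi$ a node. On it, every pole satisfies

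$$
|x-s|\ge|x-\operatorname{Re}s|\ge t .
\tag{2.4}
$$

Let $2^{k_0}<h\le2^{k_0+1}$. For $k\le k_0$, *shell* $k$ is the range $2^k\le t\le\min(2^{k+1},h)$. Call an integer $k\le k_0-2$ *occupied* if $2^k\le|s-\xi|<2^{k+1}$ for some pole. Let $\nu$ be the number of occupied integers. Mark the shells $k_0-2,k_0-1,k_0$, and the shells $k-1,k,k+1$ for each occupied $k$.

A marked shell $[t_1,t_2]$ has $t_2\le2t_1$. By (2.4), its two halves are pieces centred at its midpoint, with $r=0$ and $R\le t_1/2$.

The unmarked shells form at most $\nu+1$ maximal runs. For a run from $k_1$ to $k_2$, none of $k_1-1,\dots,k_2+1$ is occupied. The run is therefore a single piece, with $m=\xi$, $r=2^{k_1}$ and $R=2^{k_2+1}$. The lowest run is infinite and has $r=0$. Hence a half gap needs at most $7(\nu+1)$ pieces.

It remains to bound the sum of the $\nu$. Fix the sign in $\xi\pm t$ and the parity of $k$. For each occupied pair $(\xi,k)$, draw an edge *of level $k$* from $\xi$ to one pole that occupies it, reflected into the closed upper half plane. This graph has at most $2n+2$ vertices. Two edges of the same level $k$ start at nodes more than $2^{k+3}$ apart, because each of these nodes is adjacent, on the chosen side, to a gap of length $2h>2^{k+3}$.

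We claim that the edges of level at most $k$ form a forest whose components have Euclidean diameter less than $2^{k+2}$. Assume this for $k-2$, so that the existing components have diameter less than $2^k$. An edge of level $k$ has length at least $2^k$ and thus joins two different components. Two such edges cannot meet the same component, since their nodes would then be less than $2\cdot2^{k+1}+2^k<2^{k+3}$ apart. So no cycle arises, and the new diameters are less than $2^k+2^{k+1}+2^k$. This proves the claim.

Each of the four forests has at most $2n+1$ edges. Therefore $K\le7\,[(2n+2)+4(2n+1)]\le70(n+1)$. The construction needs only the binary exponents of the numbers $h$ and $|s-\xi|^2$, and the sorting of $O(n)$ lists of length $O(n)$. For a quadratic letter, $\operatorname{Re}s=-b/2$ and $|s-\xi|^2=\xi^2+b\xi+c$. ∎

Linear growth in $n$ is unavoidable, since $n$ poles on the path already cut it into $n+1$ parts.

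### Series expansion on a piece

First let $r>0$, and put $q=r/R$ and $\ell=-\ln q$. To a pole $s$ assign $y=\pm(s-m)/r$ if it is inner and $y=\pm R/(s-m)$ if it is outer, with the sign of $x=m\pm t$. Then $|y|\le1/2$, and

$$
\frac{dx}{x-s}=\frac{dt}{t}\,\frac1{1-y\,r/t}\ \ \text{(inner)},\qquad
\frac{dx}{x-s}=\frac{dt}{t}\Big[1-\frac1{1-y\,t/R}\Big]\ \ \text{(outer)}.
\tag{2.5}
$$

We let $u$ run from $q$ to $1$ along the piece, and put $v=q/u$. If $t$ increases along the path, then $(t/R,\,r/t)=(u,v)$ and $dt/t=du/u$. If it decreases, then $(t/R,\,r/t)=(v,u)$ and $dt/t=-du/u$.

The two roots of a quadratic form are both inner or both outer, since $m$ is real. Each letter therefore becomes $\varphi_i\,du/u$, where $\varphi_i$ is a rational function of $u$ alone or of $v$ alone. Its numerator and denominator have degree at most two, and the denominator has constant term $1$. They are obtained by substituting $x=m\pm t$ into $f_i$, without computing roots.

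Put $\lambda=\ln(u/q)$. Let $e_\mu=u^\mu$ for $\mu\ge0$ and $e_\mu=v^{-\mu}$ for $\mu<0$. The product $e_\mu e_{\mu'}$ is $e_{\mu+\mu'}$ times a nonnegative power of $q$. The operator $Jg=\int_q^ug\,du/u$ acts by

$$
J\frac{\lambda^j}{j!}=\frac{\lambda^{j+1}}{(j+1)!},\qquad
J\Big(e_\mu\frac{\lambda^j}{j!}\Big)=e_\mu\sum_{i=0}^j\frac{(-1)^{j-i}}{\mu^{j-i+1}}\frac{\lambda^i}{i!}-\frac{(-1)^j}{\mu^{j+1}}\,q^{\max(\mu,0)}\quad(\mu\ne0).
\tag{2.6}
$$

These rules are polynomial in $q$, so they make formal sense for all complex $|q|\le1$. For $\theta\ge1$ define

$$
\Big\|\sum c_{\mu j}\,e_\mu\frac{\lambda^j}{j!}\Big\|_\theta=\sum|c_{\mu j}|\,\theta^{|\mu|}\,2^j .
$$

Since $\sum_{i\le j}2^i+1=2^{j+1}$, we obtain

$$
\|Jg\|_\theta\le2\|g\|_\theta,\qquad \|\varphi g\|_\theta\le\|\varphi\|_\theta\|g\|_\theta\quad\text{for }\varphi\text{ free of }\lambda .
\tag{2.7}
$$

These estimates do not depend on the width of the annulus.

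**Lemma 2.** *For linear letters with parameters $y_1,\dots,y_w$, the iterated integral over a piece equals*

$$
I=\sum_{j=0}^wF_j(q,y_1,\dots,y_w)\,\frac{\ell^j}{j!},\qquad |F_j|\le2^w\prod_{i=1}^w\frac1{1-|y_i|}.
\tag{2.8}
$$

*The $F_j$ are power series with rational coefficients, holomorphic in the unit polydisc. They depend only on the direction of the piece and on which letters are inner.*

*Proof.* Expand (2.5) in powers of $y_i$. The series converges uniformly on the piece, and each coefficient is $0$ or $\pm e_\mu$. The coefficient of a monomial in the $y_i$ thus arises from $w$ multiplications by such terms and $w$ applications of $J$. It is polynomial in $q$ with rational coefficients, and by (2.7) its $\|\cdot\|_1$-norm is at most $2^w$ for all $|q|\le1$. At $u=1$ one has $\lambda=\ell$ and $e_\mu=q^{\max(-\mu,0)}$. Summation over the monomials gives the bound and locally uniform convergence. ∎

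For example, one inner letter with increasing $t$ gives $I=\ell+\ln\frac{1-qy}{1-y}$.

For $r=0$ we use the cutoff $r=\varepsilon$. The only possible inner pole is $m$ itself, with $y=0$. Since the $F_j$ are holomorphic at $q=0$, the constant term is obtained by setting $q=0$ and $\ell=\ln R$. We adopt these values whenever $r=0$.

### Numerical evaluation

Let $\pi_N$ delete all terms with $|\mu|>N$. Given a vector $(Y_0,\dots,Y_w)$ at the beginning of a piece, compute

$$
g_w=Y_w,\qquad g_{i-1}=Y_{i-1}+J\,\pi_N(\varphi_i\,g_i),\qquad i=w,\dots,1,
\tag{2.9}
$$

and set $u=1$, $\lambda=\ell$ to obtain the vector at its end. Start from $(0,\dots,0,1)$ at $x=0$, and apply (2.2) at the poles on the path. Let $\mathrm H^{(N)}$ be component $0$ of the final vector.

Let $\kappa_i$ be the sum of the moduli of the residues of $f_i$, and let $\kappa=\prod\kappa_i$. Let $\Lambda$ be the largest of $1$ and the numbers $|\ell|/2$ of all pieces.

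**Theorem 1.** *For all letters in $\mathfrak A$, all $z>0$ and all $N\ge1$,*

$$
|\mathrm H-\mathrm H^{(N)}|\le w\binom{w+K+n-1}{w}\kappa\,(8\Lambda)^w\Big(\frac23\Big)^N\le\kappa\,(C\Lambda)^w\Big(\frac23\Big)^N,
\tag{2.10}
$$

*with an absolute constant $C$. The computation takes $O(nw^2N)$ arithmetic operations and $K$ logarithms. For real letters and $\sigma=0$ it is entirely real, and no quadratic form is factored.*

*Proof.* By multilinearity we may assume $\kappa_i=1$. Partial fractions and (2.5) give $\|\varphi_i\|_{3/2}\le(1-3/4)^{-1}=4$.

The map (2.9) is linear in $Y$. Consider one of its matrix entries, involving $k$ letters, as a function of $u$. Call it $\tilde G_k$, and call its untruncated version $G_k$. By (2.7), both have norm at most $8^k$ for $\theta=3/2$ and for $\theta=1$. Moreover,

$$
G_{k+1}-\tilde G_{k+1}=J\pi_N\big(\varphi\,(G_k-\tilde G_k)\big)+J(1-\pi_N)(\varphi\,G_k),
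$$

and $\|(1-\pi_N)g\|_1\le(2/3)^N\|g\|_{3/2}$. Induction gives $\|G_k-\tilde G_k\|_1\le k\,8^k(2/3)^N$.

The degree in $\lambda$ is at most $k$, and $|\ell|^j/j!\le2^j\Lambda^k$ for $j\le k$. At the end of the piece, both entries therefore have modulus at most $(8\Lambda)^k$, and they differ by at most $k(8\Lambda)^k(2/3)^N$. An entry of (2.2) with $k$ letters has modulus at most $\pi^k\le(8\Lambda)^k$.

There are at most $K+n$ matrices. The entry $(0,w)$ of their product is a sum over at most $\binom{w+K+n-1}{w}$ ways of distributing the word among them. Replacing the factors of each term one at a time gives the first inequality. Since $K+n\le142w$, the binomial coefficient is at most $(143e)^w$, which gives the second.

For each power of $\lambda$, the truncated product in (2.9) follows from a recurrence of order at most two in $\mu$. It runs upwards from $-N$ if $\varphi_i$ depends on $u$, and downwards from $N$ if it depends on $v$. For each $\mu$, the operator $J$ costs $O(w)$ operations by back substitution in $j$. A piece thus costs $O(w^2N)$ operations. For real letters all coefficients are real. ∎

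An error $2^{-P}$ therefore requires $N=O\big(P+w\ln(2\Lambda)+\ln(1+\kappa)\big)$. As $\Lambda$ is itself a logarithm of scales, the separation of the poles enters only through a double logarithm and through the size of the residues.

### Evaluation for long parameters

Theorem 1 uses about $P$ operations on $P$-digit numbers. To reach quasi-linear time we evaluate the functions $F_j$ by continuation in their parameters. We use integer multiplication in time $\mathsf M(p)=O(p\log p)$ [17].

Reversing a piece reverses the word and multiplies the integral by $(-1)^w$. It thus suffices to treat increasing $t$. Write $y_0=q$ and $\mathbf y=(y_0,\dots,y_w)$.

**Proposition 1.** *For every $\mathbf y\in\mathbb C^{w+1}$ with all $|y_i|\le1/2$, and every $p\ge2$, the numbers $F_j(\mathbf y)$ can be computed with error at most $2^{-p}$ in $2^{O(w)}p\log^3p$ bit operations. Only $O(p+w)$ digits of $\mathbf y$ are used, and the constants are absolute.*

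*Proof.* **(a) The differential system.** In the variable $u$ the letters are $du/(u-a_i)$, with $a_i=qy_i$ for inner and $a_i=1/y_i$ for outer poles. Put $a_0=1$ and $a_{w+1}=q$. For $E\subseteq\{1,\dots,w\}$, let $I_E$ be the integral of the corresponding subword, and let $F_{E,j}$, $0\le j\le|E|$, be its coefficients in (2.8).

Goncharov's formula [4] states that, for generic parameters,

$$
dI_E=\sum_{i\in E}I_{E\setminus i}\;d\ln\frac{a_{i^-}-a_i}{a_{i^+}-a_i},
$$

where $i^-<i<i^+$ are the neighbours of $i$ in $E\cup\{0,w+1\}$. By its monodromy, $\ell=-\ln q$ is transcendental over the meromorphic functions on the polydisc. We may therefore compare powers of $\ell$:

$$
dF_{E,j}=F_{E,j+1}\,d\ln q+\sum_{i\in E}F_{E\setminus i,j}\;d\ln\frac{a_{i^-}-a_i}{a_{i^+}-a_i}.
\tag{2.11}
$$

Components with indices out of range are zero. Up to sign, each difference in (2.11) is a product of factors $g^{\pm1}$, with distinct $g$ from the lists

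$$
\text{(I)}\ \ y_0,\ \ y_i,\ \ y_i-y_j;\qquad\quad \text{(II)}\ \ 1-y_i,\ \ 1-y_0y_i,\ \ 1-y_0y_iy_j\qquad(1\le i,j\le w,\ i\neq j).
$$

The vector $\mathbf F=(F_{E,j})$ has dimension at most $(w+1)2^w$ and satisfies

$$
d\mathbf F=\sum_gA_g\,\mathbf F\;d\ln g .
\tag{2.12}
$$

There are $O(w^2)$ integer matrices $A_g$, each of norm $O(w)$. Here and below we use the maximum norm and its operator norm. Every term in (2.11) lowers $|E|-j$ by one, so every linear combination of the $A_g$ has vanishing $(w+1)$-st power. By Lemma 2,

$$
\|\mathbf F\|\le8^w\qquad\text{if all }|y_i|\le3/4 .
\tag{2.13}
$$

The function $\mathbf F$ is holomorphic on the hyperplanes (I), but the system is singular there. The target point may lie on them, and near them the system amplifies errors. The next step controls this.

**(b) A sequence of separated points.** Put $W=w+2$, $\Gamma=8W\sum_g\|A_g\|=O(w^4)$ and $b_0=\lceil12\log_2\Gamma\rceil>8$. For $b=b_0,2b_0,4b_0,\dots$ choose

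$$
y_i^{(b)}\in2^{-b}\Big(\mathbb Z[\mathrm i]+\frac{i+1}{W}\Big),\qquad|y_i^{(b)}-y_i|\le2^{-b},\qquad i=0,\dots,w.
$$

The offsets are distinct and nonzero modulo $1$. Hence

$$
|g(\mathbf y^{(b)})|\ge2^{-b}/W\qquad\text{for all }g\text{ of type (I)}.
\tag{2.14}
$$

Fix a working precision $p'\ge b_0$. We compute $\mathbf F(\mathbf y^{(b)})$ successively, stopping at the first $b\ge p'$.

**(c) One step.** Let $b<p'$ and $\mathbf h=\mathbf y^{(2b)}-\mathbf y^{(b)}$, so that $|h_i|\le2^{1-b}$. Write

$$
\Phi(\tau)=\mathbf F(\mathbf y^{(b)}+\tau\mathbf h)=\sum_k\Phi_k\tau^k .
$$

Since $|y_i^{(b)}|\le5/8$, the bound (2.13) holds for $|\tau|\le2^{b-4}$. Cauchy's estimate gives $\|\Phi_k\|\le8^w2^{-bk/2}$. With $N_b=\lceil2p'/b\rceil$ terms, the remainder at $\tau=1$ is at most $2\cdot8^w2^{-p'}$.

By (2.12), $\Phi'=\Omega(\tau)\Phi$ with a rational matrix $\Omega$. Let $|\tau|\le1/(8W)$.

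- For $g$ of type (I), $|dg/d\tau|\le2^{2-b}$. By (2.14), $|g|\ge2^{-b}/(2W)$, so that $|d\ln g/d\tau|\le8W$.
- For $g$ of type (II), $|g|\ge1/4$ and $|dg/d\tau|\le1$.

Thus $\|\Omega\|\le\Gamma$ on the disc $|\tau|\le1/\Gamma$. By Gronwall's inequality, the fundamental matrix $U=\sum U_k\tau^k$ with $U(0)=1$ has norm at most $e$ there. It follows that $\|U_k\|\le e\,\Gamma^k$.

Since $\Phi_k=U_k\Phi_0$, the matrix $V_b=\sum_{k<N_b}U_k$ satisfies

$$
\big\|\mathbf F(\mathbf y^{(2b)})-V_b\,\mathbf F(\mathbf y^{(b)})\big\|\le2\cdot8^w2^{-p'},\qquad\|V_b\|\le\Gamma^{N_b}.
\tag{2.15}
$$

The series for $U$ need not converge at $\tau=1$. Only its partial sum is used.

**(d) The first point.** Take $\Phi(\tau)=\mathbf F(\tau\mathbf y^{(b_0)})$. The bound (2.13) holds for $|\tau|\le6/5$, so $O(p')$ terms give a remainder at most $2\cdot8^w2^{-p'}$.

Now $\tau\Phi'=(A_*+O(\tau))\Phi$, where $A_*$ is the sum of the $A_g$ of type (I). For $k\ge1$, the matrix $k-A_*$ has the inverse $\sum_{i\le w}A_*^ik^{-i-1}$. All $\Phi_k$ are therefore determined exactly by $\Phi_0=\mathbf F(0)$. This vector is known: $F_{E,j}(0)=1$ if all letters in $E$ are inner and $j=|E|$, and $F_{E,j}(0)=0$ otherwise.

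**(e) The total error.** We round to $2^{-p'}$ after each step. Since $N_b\le3p'/b$, the errors are amplified in total by at most

$$
\prod_b\Gamma^{N_b}\le\Gamma^{6p'/b_0}\le2^{p'/2}.
$$

At the last point, $\|\mathbf F(\mathbf y^{(b)})-\mathbf F(\mathbf y)\|=O(8^w2^{-p'})$, by the Cauchy estimate used in (c). There are $O(\log p')$ steps, so the final error is $O(8^w2^{-p'/2}\log p')$. This is below $2^{-p}$ for a suitable $p'=O(p+w)$.

**(f) The cost.** Multiply the equation in (c) by $\prod_gg(\mathbf y^{(b)}+\tau\mathbf h)$, which has degree $O(w^2)$ and does not vanish at $\tau=0$. This yields a recurrence of order $O(w^2)$ for the $U_k$. Together with the partial sums, it is a first-order recurrence of dimension $2^{O(w)}$. Each of its matrices is a Gaussian integer matrix divided by a scalar, with numbers of $w^{O(1)}(b+\log p')$ bits.

Multiplying the $N_b$ matrices along a balanced tree [8] costs

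$$
2^{O(w)}\,\mathsf M\big(N_b(b+\log p')\big)\log p'=2^{O(w)}\,p'\log^2p'\,\Big(1+\frac{\log p'}{b}\Big).
$$

This also covers applying $V_b$ to the current vector. There are $O(\log p')$ values of $b$ and $\sum1/b<1$, so the sum over $b$ is $2^{O(w)}p\log^3p$.

In (d) we multiply only by the factors of type (II). The same procedure then involves $O(p')$ matrices with $w^{O(1)}\log p'$ bits, and it obeys the same bound. ∎

**Theorem 2.** *Let $z$ and the real and imaginary parts of the coefficients of $f_1,\dots,f_w\in\mathfrak A$ be fractions of $L$-bit integers. Let $P\ge1$ and $B=P+L$. For any prescription (2.2), $\mathrm H_{f_1\dots f_w}(z)$ can be computed with error at most $2^{-P}$ in*

$$
2^{O(w)}\,B\log^3B
$$

*bit operations. The constants are absolute.*

*Proof.* All numbers in Lemma 1 are fractions with $O(L)$ bits. The pieces are therefore found exactly in time $w^{O(1)}\mathsf M(L)$. Furthermore $|\ell|=O(L)$, and every $R$ and every nonzero $r$ is at least $2^{-O(L)}$.

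Partial fractions turn the word into at most $2^w$ words of linear letters. The residues have modulus at most $2^{O(L)}$, and the same pieces serve for all these words. For $p\ge L$, the residues, the parameters $y_i$, the logarithms $\ell$ and $\pi$ are obtained to $O(p)$ digits in time $O(\mathsf M(p)\log p)$ each [18].

By Lemma 2, all entries of all transport matrices follow from $2^{O(w)}$ applications of Proposition 1. There are $O(w)$ matrices, including the factors (2.2), each of norm at most $2^{O(wL)}$. The precision $p=P+O(w^2L)$ therefore suffices for their product. Powers of $w$ are absorbed into $2^{O(w)}$. ∎

At fixed weight, $B$ is the length of input and output up to a constant, so only the factor $\log^3B$ could be improved. The bound includes letters given to the full working precision, $L\approx P$, and poles at distance $2^{-P}$ from each other. Multiple polylogarithms of a complex argument are covered by rescaling the letters.

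### Comparison with expansions in discs

Call a Möbius transformation $\psi$ a *chart* if $\psi(\{0<|\zeta|<1\})$ contains no pole. This describes Taylor and logarithmic expansions about any point, after any of the argument transformations in [1]. An expansion used for $|\zeta|\le\rho<1$ has the convergence ratio $\rho$.

**Proposition 2.** *Let the poles be $\pm\mathrm i\delta$ and $\pm\mathrm i$, with $0<\delta<1$. If the images of $\{|\zeta|\le\rho\}$ under $K$ charts cover $[0,1]$, then*

$$
2K\ln\frac{1+\rho}{1-\rho}\ \ge\ \ln\frac1{\sqrt2\,\delta}.
$$

*Proof.* The image of the unit disc contains at most one pole. It thus omits some $s_1\in\{\pm\mathrm i\delta\}$ and some $s_2\in\{\pm\mathrm i\}$. The Möbius transformation $\chi=(\psi-s_1)/(\psi-s_2)$ has no zero or pole in the unit disc. Hence $\chi=\chi(0)(1-\alpha\zeta)/(1-\beta\zeta)$ with $|\alpha|,|\beta|\le1$, and $\ln|\chi|$ varies by at most $2\ln\frac{1+\rho}{1-\rho}$ on $|\zeta|\le\rho$.

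At real points $x=\psi(\zeta)$ one has $|\chi|^2=(x^2+\delta^2)/(x^2+1)$, for every choice of $s_1$ and $s_2$. On $[0,1]$ this function runs from $\delta^2$ to at least $1/2$. The $K$ ranges of $\ln|\chi|$ must therefore cover an interval of length at least $\ln(1/(\sqrt2\delta))$. ∎

So, as $\delta\to0$, either the number of discs grows like $\ln(1/\delta)$ or their convergence ratio tends to $1$.

## 3 Physics examples

The constant in Lemma 1 is generous, and in applications the pieces can be chosen directly from (2.3).

The integrals for Compton scattering at next-to-leading order [19], which were considered in [1], contain the forms $dx/(x-a)$ with $a\in\{0,-1,-2,-4\}$, and $\eta\,dx/x$ with $\eta=\sqrt{x/(x+4)}$. Substituting $x=4\eta^2/(1-\eta^2)$ gives

$$
x+1=\frac{1+3\eta^2}{1-\eta^2},\qquad x+2=\frac{2(1+\eta^2)}{1-\eta^2},\qquad x+4=\frac4{1-\eta^2},\qquad \eta\,\frac{dx}x=\frac{2\,d\eta}{1-\eta^2}.
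$$

The poles in $\eta$ are $0$, $\pm1$, $\pm\mathrm i$ and $\pm\mathrm i/\sqrt3$. In the whole high-energy region $3/4\le\eta<1$, three pieces suffice:

$$
[0,\tfrac14],\quad[\tfrac14,\tfrac12],\quad[\tfrac12,\eta],\qquad\text{with centres }0,\ \tfrac12,\ 1 .
$$

The high-energy logarithm appears explicitly as $\ell=-\ln(2(1-\eta))$ on the last piece. No cyclotomic variable has to be found, and no special constant other than logarithms is needed.

As a two-scale example, take a narrow resonance on top of a broad one of equal mass. With $x$ the distance from the peak in units of the larger width, typical letters are

$$
f_1=\frac x{x^2+\delta^2},\qquad f_2=\frac x{x^2+1},\qquad0<\delta\le\tfrac18 .
$$

This is the configuration of Proposition 2. For every $\delta$, the interval $[0,1]$ splits into the five pieces

$$
[0,\tfrac\delta2],\quad[\tfrac\delta2,\delta],\quad[\delta,2\delta],\quad[2\delta,\tfrac12],\quad[\tfrac12,1],\qquad\text{with centres }0,\ \delta,\ 2\delta,\ 0,\ 1 .
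$$

Only the fourth crosses an annulus. There $q=4\delta$, $\varphi_1=1/(1+v^2/4)$ and $\varphi_2=(u^2/4)/(1+u^2/4)$. One obtains

$$
T_{02}(\tfrac12,2\delta)=-\sum_{j\ge1}\sum_{k\ge0}\frac{(-1/4)^{j+k}}{2j}\Big[\Theta_{2j,2k}-q^{2j}\,\Theta_{0,2k}\Big],
\tag{3.1}
$$

where

$$
\Theta_{j,k}=\int_q^1u^jv^k\,\frac{du}u=\begin{cases}(q^k-q^j)/(j-k),&j\ne k,\\[2pt] q^j\,\ell,&j=k.\end{cases}
$$

The series is real and converges at a geometric rate independent of $\delta$. Its coefficient of $\ell$ sums to $\frac12\ln\frac{1-\delta^2}{1+4\delta^2}$. As a check, this equals the sum of the residues at $x=\pm\mathrm i\delta$ of the integrand $f_1(x)\cdot\frac12\ln\frac{1+x^2}{1+4\delta^2}$.

## 4 Conclusions

Iterated integrals over linear and quadratic letters can be continued and evaluated with bounds that are uniform in the letters. Expansions in annuli make the number of pieces linear in the number of poles and fix the rate of convergence. They keep the real form advocated in [1] and cover poles on the path. Continuation in the letters through separated points then gives a bit complexity that is quasi-linear in the length of input and output at every fixed weight.

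The error bounds are absolute rather than relative. The algorithms have not been implemented, and we make no claim about timings. Theorem 1 is polynomial in the weight. Theorem 2 uses complex arithmetic and is exponential in the weight, mainly because the system (2.11) involves all subwords. Whether quasi-linear time can be combined with polynomial dependence on the weight remains open.
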